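\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mbz}{\mathbb Z}
\newcommand{\mbr}{\mathbb R}
\newcommand{\mbc}{\mathbb C}
\newcommand{\mbp}{\mathbb P}
\newcommand{\mco}{\mathcal O}
\newcommand{\mcX}{\mathcal X}
\newcommand{\mcY}{\mathcal Y}
\newcommand{\mcZ}{\mathcal Z}
\newcommand{\bI}{\mathbf I}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title[Mirror smoothings in every dimension]
{Mirror smoothings of unions of quasi-Fano manifolds in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

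\begin{abstract}
N.-H.\ Lee proved that mirror pairs of unions of two quasi-Fano threefolds smooth to Calabi--Yau threefolds with mirror Hodge numbers. In higher dimensions he obtained the relation between Euler characteristics.
We extend his theorem to the whole Hodge diamond in every dimension, with a necessary and sufficient condition on the gluing.
We carry out his toric construction for every reflexive polytope of every dimension, and identify the results with Batyrev mirror pairs up to deformation and birational maps.
Our notion of mirror quasi-Fano manifolds refines Lee's, which uses Betti numbers of Landau--Ginzburg models. We show that the two notions agree in dimension four, and that Lee's does not imply the Hodge number relation in any dimension at least seven.
\end{abstract}
\maketitle

\section{Introduction}
We call a projective manifold $M$ of dimension $n$ \emph{Calabi--Yau} if $\omega_M\simeq\mco_M$ and $H^i(M,\mco_M)=0$ for $0<i<n$. Mirror symmetry predicts that such manifolds often come in pairs $(M,M^\circ)$ with
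\begin{equation}\label{mirror}
h^{p,q}(M^\circ)=h^{n-p,q}(M)\qquad\text{for all }p,q.
\end{equation}
For hypersurfaces and complete intersections in toric varieties, the pairs were proposed by Batyrev and by Borisov, who proved (\ref{mirror}) for stringy Hodge numbers (\cite{Ba, BaBo}).

Another source of Calabi--Yau manifolds is the smoothing of a union of two quasi-Fano manifolds along a common anticanonical divisor (\cite{KaNa}). Doran, Harder and Thompson conjectured that the mirror of such a smoothing is glued from Landau--Ginzburg models of the two components. They checked Euler characteristics in all dimensions and Hodge numbers in dimension three (\cite{DoHaTh}).

N.-H.\ Lee studied the case where the components are fibred over $\mbp^1$ by their anticanonical systems, so that each is itself a compactified Landau--Ginzburg model (\cite{Lee}). He defined mirror pairs of such threefolds and proved (\ref{mirror}) for the smoothings (Theorem 7.2 of \cite{Lee}). From a reflexive $3$-polytope $\Delta$ he built a pair $(X_\Delta,Y_{\Delta^\circ})$ whose smoothed doubles $\Xi_{X_\Delta}$, $\Xi_{Y_{\Delta^\circ}}$ satisfy (\ref{mirror}) (Theorem 5.1 of \cite{Lee}). For $n>3$ he proved only the relation between Euler characteristics, and expected the toric statement to persist for singular varieties. His recent survey \cite{LeeS} reports the same state of the problem.

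In this paper we treat all dimensions and all Hodge numbers. We split the cohomology of a fibration over $\mbp^1$ and of its fibre into three pieces, and define \emph{Hodge mirror pairs} by matching these pieces. For threefolds this is the numerical part of Lee's definition. The results are the following.
\begin{itemize}
\item Smoothings of unions of Hodge mirror pairs satisfy (\ref{mirror}) if and only if one condition on the monodromy invariant classes holds (Theorem \ref{main}). For doubles this condition is automatic.
\item For a reflexive polytope $\Delta$ of any dimension, $(X_\Delta,Y_{\Delta^\circ})$ is a Hodge mirror pair of orbifolds. Both of Lee's series of smoothings exist and satisfy (\ref{mirror}) (Corollary \ref{toric} and Theorem \ref{batyrev}).
\item Lee's higher dimensional definition, which uses Betti numbers, implies (\ref{mirror}) for doubles when $n=4$ (Theorem \ref{four}). It does not when $n\ge7$ (Theorem \ref{counter}). We do not settle this point for $n=5,6$.
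\end{itemize}

Several earlier works are close to ours. Matching the three pieces follows the principle of Doran and Thompson that mirror symmetry exchanges the filtrations coming from a degeneration and from a fibration (\cite{DoTh}). Our toric argument uses the dual tops of \cite{CaCoSk, Br}. For threefolds, the mirror relations for dual tops and their link with Batyrev's hypersurfaces are due to Braun and Del Zotto (\cite{BrDZ}). Harder and S.\ Lee proved the Hodge number relation of Katzarkov--Kontsevich--Pantev (\cite{KaKoPa}) for orbifold complete intersections given by nef-partitions (\cite{HaLe}). In view of Lemma \ref{nef}, their theorem offers another approach to Theorem \ref{tops}; we deduce it from \cite{BaBo} instead. Fibre products over $\mbp^1$ as a source of Calabi--Yau manifolds go back to Schoen (\cite{Sc}); see \cite{Ch} for the cohomology of fibre products of Lefschetz fibrations.

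The sections are arranged as follows.

Section \ref{sec2} sets up the notation. In Section \ref{sec3} we compute the Hodge numbers of smoothings and of fibre products.

Section \ref{sec4} defines Hodge mirror pairs and characterizes them by the relation (\ref{mirror}) for associated Calabi--Yau orbifolds. Section \ref{sec5} proves the theorem on general unions.

Section \ref{sec6} contains the toric construction. In Section \ref{sec7} we compare it with Batyrev's. This also corrects the assertion in \S8 of \cite{Lee} that one of the threefolds is not a toric hypersurface.

Section \ref{sec8} compares our definition with Lee's.

Throughout, a statement that two Calabi--Yau varieties are mirror means (\ref{mirror}) and nothing more.

\section{Preliminaries}\label{sec2}

An \emph{orbifold} is a smooth Deligne--Mumford stack over $\mbc$ with projective coarse space and trivial generic stabilizer, whose stabilizers act on tangent spaces with determinant one. Its cohomology will be Chen--Ruan cohomology (\cite{ChRu}):
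$$H^{p,q}(Z)=\bigoplus_\gamma H^{p-a(\gamma),\,q-a(\gamma)}(Z_\gamma).$$
Here the \emph{sectors} $Z_\gamma$ are the components of the inertia stack, $a(\gamma)$ is the age, and the right side is ordinary cohomology. For a manifold there is only one sector. The coarse space of a sector is a projective rational homology manifold. So Poincar\'e duality, the Hodge decomposition, hard Lefschetz and the global invariant cycle theorem hold for it (\cite{BBD, De, St2}).

For an orbifold $Z$ of dimension $d$, put
$$h(Z)=\sum_{p,q}h^{p,q}(Z)\,x^{p+q-d}y^{p-q}.$$
The same formula defines the polynomial of a bigraded subquotient of $H^*(Z)$. Let
$$s=x+x^{-1},\qquad t=y+y^{-1}.$$
The symmetries of the Hodge diamond say that $h(Z)\in\mbz[s,t]$. Its monomials have degrees $d,d-2,\dots$, and the part of degree $d$ is determined by the boundary of the diamond. Write $F^\vee(s,t)=F(t,s)$. Then (\ref{mirror}) reads
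$$h(M^\circ)=h(M)^\vee.$$

A \emph{fibration} is a connected orbifold $X$ with a surjective morphism $W:X\to\mbp^1$. Let $D_X$ be a fibre along which $W$ is smooth. Since $W$ is invariant under stabilizers, it is also smooth on each sector along $D_X$, and the sectors of $D_X$ are cut out by those of $X$, with the same ages. We use the following notation.
\begin{itemize}
\item $\bI_X$ is the image of the restriction $H^*(X)\to H^*(D_X)$.
\item $I_X$ is the polynomial of $\bI_X\subset H^*(D_X)$.
\item $T_X=h(D_X)-I_X$.
\item $V_X=h(X)-sI_X$.
\end{itemize}
We call $(I_X,T_X,V_X)$ the \emph{triple} of $X$.

\begin{lemma}\label{inv}
The space $\bI_X$ is stable under the Lefschetz action of $\mathfrak{sl}_2$ defined on the sectors of $D_X$ by any ample class of $X$. The triple lies in $\mbz[s,t]^3$ and does not depend on the smooth fibre.
\end{lemma}
\begin{proof}
By the invariant cycle theorem, $\bI_X$ is the space of monodromy invariants, a constant Hodge substructure. Monodromy commutes with the Lefschetz operator and with the grading, hence with $\mathfrak{sl}_2$. So a sector of codimension $c$ and age $a$ contributes $x^{2a-c}$ times an element of $\mbz[s,t]$. Inversion of stabilizer elements replaces $a$ by $c-a$, so the sum lies in $\mbz[s,t]$.
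\end{proof}

\begin{definition}
A \emph{quasi-Fano orbifold with anticanonical fibration}, or a \emph{block} for short, is a fibration $X$ with $\omega_X^{-1}\simeq W^*\mco(1)$ and $H^i(X,\mco_X)=0$ for $i>0$. It is a \emph{smooth block} if $X$ is a manifold.
\end{definition}

If $X$ is a block of dimension $n\ge2$, the sequence $0\to\omega_X\to\mco_X\to\mco_{D_X}\to0$ shows that $D_X$ is Calabi--Yau. The top degree parts of $h(X)$, $I_X$, $T_X$ are $s^n$, $s^{n-1}$, $t^{n-1}$, and so $\deg V_X\le n-2$.

The block of dimension one is the double cover $\mbp^1\to\mbp^1$, with triple $(1,1,0)$. Smooth blocks of dimension two are rational elliptic surfaces, with triple $(s,t,8)$. For a smooth block of dimension three, let $\alpha_X$ be the rank of the image of $H^2(X)$ in $H^2(D_X)$. Then
\begin{equation}\label{dim3}
\begin{gathered}
I_X=s^2+\alpha_X-2,\qquad T_X=t^2+18-\alpha_X,\\
V_X=(h^2(X)-\alpha_X-1)s+h^{1,2}(X)t.
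\end{gathered}
\end{equation}

\section{The Calabi--Yau orbifolds $M_\mcX$ and $\Xi_X$}\label{sec3}

Let $X_1,X_2$ be fibrations of dimension $n$ with a common smooth fibre $D$, and let $\mcX=X_1\cup_DX_2$. A \emph{smoothing} $M_\mcX$ is a general fibre of a projective family over a disc with smooth total space, whose central fibre is the reduced normal crossing divisor $\mcX$. If the $X_i$ are smooth blocks, $n\ge3$ and $\mcX$ is projective, then a Calabi--Yau smoothing exists and is unique up to deformation (Theorem 4.2 of \cite{KaNa}). The family is projective because $H^2(\mcX,\mco_\mcX)=0$.

Let $J_\mcX$ and $K_\mcX$ be the polynomials of
$$\bI_{X_1}\cap\bI_{X_2}\qquad\text{and}\qquad H^*(D)/(\bI_{X_1}+\bI_{X_2}).$$
An ample class on $\mcX$ gives one $\mathfrak{sl}_2$-action preserving both $\bI_{X_i}$. As in Lemma \ref{inv}, it follows that $J_\mcX,K_\mcX\in\mbz[s,t]$. Counting dimensions gives
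\begin{equation}\label{JK}
J_\mcX-K_\mcX=I_{X_1}-T_{X_2}=I_{X_2}-T_{X_1}.
\end{equation}
The next formula extends Corollary 8.2 of \cite{Lee10}, which is the case of quasi-Fano threefolds.

\begin{proposition}\label{smoothing}
$h(M_\mcX)=sJ_\mcX+tK_\mcX+V_{X_1}+V_{X_2}$.
\end{proposition}
\begin{proof}
Suppose first that there are no stabilizers. The weight spectral sequence of the limit mixed Hodge structure degenerates at $E_2$ (\cite{St1}). Its row of weight $k$ is
$$H^{k-2}(D)(-1)\xrightarrow{\ \gamma\ }H^k(X_1)\oplus H^k(X_2)\xrightarrow{\ r\ }H^k(D),$$
where $\gamma$ and $r$ are the signed Gysin and restriction maps. The cohomology groups of this row are the weight $k$ parts of $H^{k-1}$, $H^k$ and $H^{k+1}$ of the limit. Also $h^{p,q}(M_\mcX)$ is the dimension of $\Gr_F^pH^{p+q}$ of the limit.

The cokernel of $r$ has polynomial $K_\mcX$. A class of type $(p,q)$ in it is counted in $h^{p,q+1}(M_\mcX)$, so it contributes $y^{-1}K_\mcX$. The kernel of $\gamma$ is Poincar\'e dual to this cokernel. It has the same polynomial, since $K_\mcX\in\mbz[s,t]$. A class of type $(p,q)$ in it is counted in $h^{p+1,q}(M_\mcX)$, so it contributes $yK_\mcX$. The images of $\gamma$ and $r$ remove $x(h(D)-K_\mcX)$ and $x^{-1}(h(D)-K_\mcX)$ from the middle term. By (\ref{JK}), what remains is
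$$h(X_1)+h(X_2)-s\,(h(D)-K_\mcX)=sJ_\mcX+V_{X_1}+V_{X_2}.$$

In general, a stabilizer at a point of $D$ acts trivially on both normal directions, since these are trivialized by the maps $X_i\to\mbp^1$. Away from $D$ the map to the disc is an invariant submersion. So each sector of the total space is again a semistable family. The spectral sequence is valid for varieties with quotient singularities (\cite{St2}). We apply the computation to each sector and add the results, shifted by the ages.
\end{proof}

For two fibrations $X,X'$ of any dimensions, let $X\star X'$ be their fibre product over $\mbp^1$. Here the two bases are identified so that no point is a critical value of both maps. Then $X\star X'$ is smooth, and its deformation type does not depend on the identification. If $X$ and $X'$ are blocks, then $X\star X'$ is an anticanonical divisor of $X\times X'$, and hence is Calabi--Yau.

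\begin{proposition}\label{product}
For any two fibrations,
$$h(X\star X')=sI_XI_{X'}+tT_XT_{X'}+V_X\,h(D_{X'})+h(D_X)\,V_{X'}.$$
\end{proposition}
\begin{proof}
Choose coordinates $z,z'$ on the bases with smooth fibres over $0$. For small $\lambda$, the divisors $zz'=\lambda$ in $X\times X'$ exhibit $X\star X'$ as a smoothing of $(X\times D_{X'})\cup(D_X\times X')$. The two invariant subspaces are $\bI_X\otimes H^*(D_{X'})$ and $H^*(D_X)\otimes\bI_{X'}$. So $J=I_XI_{X'}$ and $K=T_XT_{X'}$, and Proposition \ref{smoothing} applies.
\end{proof}

Taking for $X'$ the block of dimension one, we get the double cover $\Xi_X$ of $X$ branched along two smooth fibres. It is a smoothing of the double $X\cup_{D_X}X$: let the two fibres come together. With $R$ a rational elliptic surface, we have
\begin{align}
h(\Xi_X)&=sI_X+tT_X+2V_X,\label{double}\\
h(X\star R)&=s^2I_X+t^2T_X+(s+t)V_X+8\,h(D_X).\label{schoen}
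\end{align}

\section{Mirror pairs of quasi-Fano orbifolds}\label{sec4}

\begin{definition}\label{def}
Two blocks $X,Y$ of the same dimension form a \emph{Hodge mirror pair} if
$$I_Y=T_X^\vee,\qquad T_Y=I_X^\vee,\qquad V_Y=V_X^\vee.$$
\end{definition}

By (\ref{dim3}), for smooth threefolds this says
$$\alpha_X+\alpha_Y=20,\quad \alpha_X=h^2(X)-h^{1,2}(Y)-1,\quad \alpha_Y=h^2(Y)-h^{1,2}(X)-1.$$
So every mirror pair in the sense of Definition 6.1 of \cite{Lee} is a Hodge mirror pair. The next theorem shows that the definition is forced if one wants (\ref{mirror}) for fibres and fibre products.

\begin{theorem}\label{criterion}
For blocks $X,Y$ of dimension $n\ge2$, the following are equivalent.
\begin{enumerate}
\item $(X,Y)$ is a Hodge mirror pair.
\item The relation \textup{(\ref{mirror})} holds for $(D_X,D_Y)$, and for $(X\star X',Y\star Y')$ whenever $(X',Y')$ is a Hodge mirror pair of any dimension.
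\item The relation \textup{(\ref{mirror})} holds for $(D_X,D_Y)$, for $(\Xi_X,\Xi_Y)$, and for $(X\star R,Y\star R')$ with some rational elliptic surfaces $R,R'$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{product} shows that (1) implies (2). The triples $(1,1,0)$ and $(s,t,8)$ are their own mirrors, so (2) implies (3). Put
\begin{equation}\label{delta}
\delta_T=T_Y-I_X^\vee,\qquad \delta_V=V_Y-V_X^\vee.
\end{equation}
If $(D_X,D_Y)$ satisfies (\ref{mirror}), then $I_Y-T_X^\vee=-\delta_T$. So (\ref{double}) and (\ref{schoen}) give
\begin{align}
h(\Xi_Y)-h(\Xi_X)^\vee&=(t-s)\delta_T+2\delta_V,\label{defect}\\
h(Y\star R')-h(X\star R)^\vee&=(s+t)\big((t-s)\delta_T+\delta_V\big).\notag
\end{align}
Under (3) both vanish, and hence $\delta_V=\delta_T=0$.
\end{proof}

The definition can also be read in terms of Landau--Ginzburg models. Let $X$ be a smooth block, $X^*=X-D_X$, and let $D_X'\subset X^*$ be another smooth fibre.

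\begin{lemma}\label{LG}
$\displaystyle\sum_{p,q}\dim\Gr_F^pH^{p+q}(X^*,D_X')\,x^{p+q-n}y^{p-q}=tT_X+V_X.$
\end{lemma}
\begin{proof}
The Gysin map of $D_X\subset X$ has kernel $\bI_X^\perp$, whose polynomial is $T_X$. By the Gysin sequence, the corresponding sum for $H^*(X^*)$ is
$$h(X)-xI_X+yT_X=x^{-1}I_X+V_X+yT_X.$$
The image of $H^*(X^*)\to H^*(D_X')$ is monodromy invariant and contains the image of $H^*(X)$, so it is the space of invariants. Thus the kernel of this map contributes $V_X+yT_X$ to the cohomology of the pair, and the cokernel contributes $y^{-1}T_X$.
\end{proof}

Suppose that $(D_X,D_Y)$ satisfies (\ref{mirror}). Then
\begin{equation}\label{kkp}
\begin{aligned}
(tT_Y+V_Y)-h(X)^\vee&=t\delta_T+\delta_V,\\
h(Y)-(tT_X+V_X)^\vee&=-s\delta_T+\delta_V.
\end{aligned}
\end{equation}
So $(X,Y)$ is a Hodge mirror pair exactly when the Hodge graded relation of \cite{KaKoPa} holds in both directions.

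\section{Mirror pairs of $d$-semistable Calabi--Yau $n$-folds}\label{sec5}

We now extend Theorem 7.2 of \cite{Lee} to every dimension.

\begin{theorem}\label{main}
Let $(X_1,Y_1)$ and $(X_2,Y_2)$ be Hodge mirror pairs of dimension $n$. Let $\mcX=X_1\cup X_2$ and $\mcY=Y_1\cup Y_2$ be glued along smooth fibres, with smoothings $M_\mcX$ and $M_\mcY$. Then
$$h(M_\mcY)-h(M_\mcX)^\vee=(s+t)\,(J_\mcY-K_\mcX^\vee).$$
In particular, $h^{p,q}(M_\mcY)=h^{n-p,q}(M_\mcX)$ for all $p,q$ if and only if $J_\mcY=K_\mcX^\vee$.
\end{theorem}
\begin{proof}
By (\ref{JK}),
$$J_\mcY-K_\mcY=I_{Y_1}-T_{Y_2}=(T_{X_1}-I_{X_2})^\vee=K_\mcX^\vee-J_\mcX^\vee.$$
Hence $K_\mcY-J_\mcX^\vee=J_\mcY-K_\mcX^\vee$. By Proposition \ref{smoothing},
$$h(M_\mcY)-h(M_\mcX)^\vee=s(J_\mcY-K_\mcX^\vee)+t(K_\mcY-J_\mcX^\vee),$$
and the formula follows.
\end{proof}

For $n=3$ the condition $J_\mcY=K_\mcX^\vee$ says that two ranks add up to $20$. It follows from either of the two lattice conditions in Definition 7.1 of \cite{Lee}.

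\begin{corollary}
In the situation of Theorem \ref{main}:
\begin{enumerate}
\item If $\bI_{X_1}\subset\bI_{X_2}$ and $\bI_{Y_2}\subset\bI_{Y_1}$, then \textup{(\ref{mirror})} holds.
\item For any gluing and every $p$,
$$\sum_q(-1)^qh^{p,q}(M_\mcY)=(-1)^n\sum_q(-1)^qh^{p,q}(M_\mcX).$$
\end{enumerate}
\end{corollary}
\begin{proof}
In (1) we have $J_\mcY=I_{Y_2}$ and $K_\mcX=T_{X_2}$. For (2), put $y=-x$, so that $s+t=0$, and use Serre duality.
\end{proof}

Definition 9.2 of \cite{Lee}, which concerns $n>3$, puts no condition on the gluing. The following example shows that one is needed in every dimension. It iterates the Borcea--Voisin construction (\cite{Bo, Vo}) and uses the blocks of \cite{KoLe}.

\begin{example}
Let $Z$ be a Calabi--Yau manifold with an involution $\rho$ whose fixed locus is a nonempty divisor $F$. Let $h^\pm$ be the polynomials of the eigenspaces of $\rho$. Blowing up the singular locus of $(Z\times\mbp^1)/(\rho,\,u\mapsto u^{-1})$ gives a smooth block with triple $(h^+,h^-,2h(F))$. Call $(Z,\rho)$ \emph{balanced} if this block is its own Hodge mirror. An elliptic curve $E$ with $-1$ is balanced.

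Let $(Z,\rho)$ be balanced, and let $D$ be the blow-up of $(Z\times E)/(\rho,-1)$ along its singular locus. For a nonzero $a\in E[2]$, the map $e\mapsto a-e$ induces an involution $\rho_a$ of $D$ which fixes two copies of $Z$. On the exceptional summand $H^*(F)\otimes\mbc[E[2]]$ of $H^*(D)$ it acts by translation by $a$. So the block $X_a$ of $(D,\rho_a)$ has triple
$$\big(sh^++2h(F),\ th^-+2h(F),\ 4h(Z)\big),$$
and $(D,\rho_a)$ is balanced. By induction we obtain such blocks in every dimension $n\ge3$.

For $a\ne b$, put $\mcX=X_a\cup_DX_a$ and $\mcY=X_a\cup_DX_b$. Both are projective, since a multiple of an ample class on $D$ invariant under $\rho_a$ and $\rho_b$ extends to ample classes on $X_a$ and $X_b$. We have $J_\mcY=sh^++h(F)$ and $K_\mcX^\vee=sh^++2h(F)$. So (\ref{mirror}) fails.
\end{example}

\section{The mirror partner of $\Xi_{X_\Delta}$ in every dimension}\label{sec6}

We write $\Delta^\circ=\{m:\langle m,\Delta\rangle\ge-1\}$ for the polar of a polytope. Lattice polytopes $\Delta_1,\dots,\Delta_r$ containing $0$ form a \emph{nef-partition} if their sum is reflexive. The dual nef-partition consists of the polytopes
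$$\nabla_j=\{v:\langle\Delta_i,v\rangle\ge-\delta_{ij}\text{ for all }i\}.$$
We use Theorem 4.15 of \cite{BaBo}, together with Yasuda's theorem that $K$-equivalent orbifolds have the same Hodge numbers (\cite{Ya}), in the following form.

\begin{theorem}[Batyrev--Borisov, Yasuda]\label{BB}
Let $Z$, $Z^\circ$ be Calabi--Yau orbifolds birational to the general complete intersections in tori whose Newton polytopes form a nef-partition and its dual. Then $h(Z^\circ)=h(Z)^\vee$.
\end{theorem}

Two lattice polytopes $A,B\subset\mbr^n\times\mbr_{\ge0}$ are \emph{dual tops} if each consists of the points of this half-space which satisfy
$$ab-\langle m,v\rangle\le1\qquad\big((m,a)\in A,\ (v,b)\in B\big)$$
against all points of the other. Up to a reflection, these are the dual projecting tops of \cite{CaCoSk, Br}. Lowering the last coordinate preserves the inequalities. So the faces $A_0,B_0$ at height zero are also the projections of $A,B$ to $\mbr^n$, and they are polar reflexive polytopes. We allow $n=0$ with $A=B=[0,1]$.

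\begin{lemma}\label{nef}
Let $(A,B)$ and $(A',B')$ be dual tops. In $\mbr^n\times\mbr^{n'}\times\mbr$, the polytopes
$$\Delta_1=\{(m,0,a):(m,a)\in A\},\qquad \Delta_2=\{(0,m',-a'):(m',a')\in A'\}$$
form a nef-partition. Its dual is
$$\nabla_1=\{(v,0,-b):(v,b)\in B\},\qquad \nabla_2=\{(0,v',b'):(v',b')\in B'\}.$$
\end{lemma}
\begin{proof}
Let $\phi(v,c)$ be the maximum of $ac-\langle m,v\rangle$ on $A$, and define $\phi'$ from $A'$ in the same way. Then $B=\{c\ge0,\ \phi\le1\}$, and $\phi(v,c)=\phi(v,0)$ for $c\le0$. The function $\phi$ is nonnegative, and vanishes exactly when $v=0$ and $c\le0$.

The polar of $\Delta_1+\Delta_2$ is given by $\phi(v,-c)+\phi'(v',c)\le1$. Its part in $c\ge0$ is the convex hull of $B_0$ and $\nabla_2$. Its part in $c\le0$ is the convex hull of $\nabla_1$ and $B_0'$. So it is a lattice polytope. Finally, the conditions $\phi(v,-c)\le1$ and $\phi'(v',c)\le0$ define $\nabla_1$, and similarly for $\nabla_2$.
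\end{proof}

A block is \emph{of type $A$} if it is birational over $\mbp^1$ to a hypersurface
$$\sum_{(m,a)\in A\cap\mbz^{n+1}}c_{m,a}\,\xi^mz^a=0$$
in the torus with general coefficients, mapped to $\mbp^1$ by $z$.

\begin{lemma}\label{exist}
For dual tops $(A,B)$ with $n\ge1$, there is a block of type $A$ which contains the torus hypersurface as an open subset.
\end{lemma}
\begin{proof}
By Lemma \ref{nef} with $n'=0$, the polytope $A$ and the segment $0\times[-1,0]$ form a nef-partition. Refine the normal fan of their sum to a projective simplicial fan with the same rays, and let $P$ be its toric orbifold. Then $z$ extends to a morphism $P\to\mbp^1$, and $\omega_P^{-1}=L\otimes z^*\mco(1)$, where $L$ is the base point free line bundle with polytope $A$. A general $X\in|L|$ is smooth by Bertini's theorem, and $\omega_X^{-1}=z^*\mco(1)$.

An interior lattice point of $A$ would be interior to the reflexive sum, hence equal to $0$, which lies on the boundary of $A$. So there is none, and $H^*(P,L^{-1})=0$ (Theorem 9.2.7 of \cite{CLS}). Therefore $H^*(X,\mco_X)=H^*(P,\mco_P)=\mbc$.
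\end{proof}

We now define Lee's two blocks for a reflexive $n$-polytope $\Delta$. Let $P$ be the toric orbifold of a maximal coherent triangulation of $\partial\Delta$. Let $\pi_1,\dots,\pi_k$ be the equations of its toric divisors and $\pi=\pi_1\cdots\pi_k$. Let $f,g$ be general anticanonical sections and $D=\{f=0\}$. By Bertini's theorem, $fg\pi=0$ is a simple normal crossing divisor on the stack $P$.

Let $X_\Delta$ be the blow-up of $P$ along $f=g=0$. Let $Y_\Delta$ be obtained by blowing up the ideals
$$(f,\pi_1),\ (f,\pi_1\pi_2),\ \dots,\ (f,\pi_1\cdots\pi_k).$$
The first blow-up has two charts. In one, $f$ divides $\pi_1$ and all the ideals are principal. In the other, $f=\pi_1f_1$, where $f_1$ defines the proper transform of $D$, and the ideals become $\pi_1\cdot(f_1,\pi_2\cdots\pi_i)$. By induction, we are blowing up the smooth centres $D\cap\{\pi_i=0\}$ one after another on the proper transforms of $D$. For $n=3$ this is the construction of \cite{Lee}.

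In both cases the proper transform of $D$ stays anticanonical, and it is a member of the resolved pencil $(f:g)$ or $(f:\pi)$. So $X_\Delta$ and $Y_\Delta$ are blocks. On the torus, $\pi$ is the constant monomial. Hence $X_\Delta$ and $Y_{\Delta^\circ}$ are of types
\begin{equation}\label{prism}
\Delta^\circ\times[0,1]\qquad\text{and}\qquad\conv\big(\Delta\times\{0\},\,(0,1)\big).
\end{equation}
These are dual tops. Indeed, the inequalities against the prism say that $v\in(1-b)\Delta$ with $0\le b\le1$. Those against the pyramid say that $m\in\Delta^\circ$ and $a\le1$.

\begin{theorem}\label{tops}
Let $(A,B)$ be dual tops with $n\ge2$. Then any blocks $X$, $Y$ of types $A$, $B$ form a Hodge mirror pair.
\end{theorem}
\begin{proof}
The general fibres $D_X$, $D_Y$ are birational to general hypersurfaces with Newton polytopes $A_0$, $B_0$. They satisfy (\ref{mirror}) by Theorem \ref{BB}.

Let $X',Y'$ be blocks whose types are dual tops $A',B'$, and identify the bases by $zz'=\lambda$ with $\lambda$ general. The complete intersection with Newton polytopes $\Delta_1,\Delta_2$ of Lemma \ref{nef} is open in the fibre product of the models of Lemma \ref{exist}. So it is irreducible and birational to $X\star X'$. Likewise $Y\star Y'$ is birational to the complete intersection of $\nabla_1,\nabla_2$. By Theorem \ref{BB}, the pair $(X\star X',Y\star Y')$ satisfies (\ref{mirror}).

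Take $(X',Y')=(X_\Pi,Y_{\Pi^\circ})$, first for $\Pi=[-1,1]$ and then for a reflexive polygon $\Pi$. The first choice gives $(\Xi_X,\Xi_Y)$. In the second, $X'$ and $Y'$ are rational elliptic surfaces. So condition (3) of Theorem \ref{criterion} holds.
\end{proof}

Applying this to (\ref{prism}) confirms the expectation in \S9 of \cite{Lee}.

\begin{corollary}\label{toric}
For every reflexive polytope $\Delta$ of dimension $n\ge2$, the pair $(X_\Delta,Y_{\Delta^\circ})$ is a Hodge mirror pair, and
$$h^{p,q}(\Xi_{Y_{\Delta^\circ}})=h^{n-p,q}(\Xi_{X_\Delta})\qquad\text{for all }p,q.$$
More generally, $(X_\Delta\star X',\,Y_{\Delta^\circ}\star Y')$ satisfies \textup{(\ref{mirror})} for every Hodge mirror pair $(X',Y')$, toric or not.
\end{corollary}

\begin{example}
For $P=\mbp^4$, the triple of $X_\Delta$ is $(s^3-2s,\ t^3+98t,\ 124t^2+376)$. So $(h^{1,1},h^{2,1},h^{3,1},h^{2,2})$ equals $(2,0,350,1452)$ for $\Xi_{X_\Delta}$ and $(350,0,2,1452)$ for $\Xi_{Y_{\Delta^\circ}}$.
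\end{example}

\section{Are they toric?}\label{sec7}

Lee's second series comes from the unions $\mcZ_\Delta=X_\Delta\cup_DY_\Delta$. The theorem of \cite{KaNa} does not cover orbifolds, so we construct a smoothing directly. Put
$$\Theta(\Delta)=\conv\big(\Delta\times[0,1],\,(0,-1)\big).$$
The polar of $\Theta(\Delta)$ is defined by $m\in\Delta^\circ$, $\langle m,\Delta\rangle+c\ge-1$ and $c\le1$. Hence $\Theta(\Delta)^\circ=\Theta(\Delta^\circ)$.

\begin{theorem}\label{batyrev}
For every reflexive polytope $\Delta$ of dimension $n\ge2$, the union $\mcZ_\Delta$ has a smoothing $M_{\mcZ_\Delta}$ which is a Calabi--Yau orbifold, and $(M_{\mcZ_\Delta},M_{\mcZ_{\Delta^\circ}})$ satisfies \textup{(\ref{mirror})}.

Up to deformation and birational maps, $(M_{\mcZ_\Delta},M_{\mcZ_{\Delta^\circ}})$ is the Batyrev pair of $\Theta(\Delta^\circ)$, and $(\Xi_{X_\Delta},\Xi_{Y_{\Delta^\circ}})$ is the Batyrev pair of $\Delta^\circ\times[-1,1]$.
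\end{theorem}
\begin{proof}
Let $\mathcal C$ be the family of curves $z_1w_1=\lambda z_0w_0$ in $\mbp^1\times\mbp^1$, for $\lambda$ in a small disc. Put $G=z_0f+z_1g$ and
$$\mathcal H=\{w_0G+z_0w_1\pi=0\}\subset P\times\mathcal C.$$
By adjunction, $\mathcal H$ has trivial dualizing sheaf. Over $\lambda=0$, the component $w_1=0$ is $X_\Delta$. The component $z_1=0$ is the blow-up $\overline Y$ of $P$ along $(f,\pi)$, which is smooth where $w_0\ne0$. The map $\mathcal H\to\mathcal C$ is smooth over the node, where its fibre is $D$. So the family is semistable at all points of the central fibre with $w_0\neq0$.

Near $w_0=0$, put $z_0=w_1=1$. Then $z_1=\lambda w_0$, and $\mathcal H$ is given by
$$w_0G+\pi=0,\qquad G=f+\lambda w_0g.$$
It is smooth over the disc at the points with $w_0=0$ and $G\ne0$. At a point with $w_0=G=0$, the functions $\lambda$, $w_0$, $G$ and the $\pi_i$ vanishing there are part of a coordinate system. So locally $\mathcal H$ is the product of $\overline Y$ with the disc, and the ideals $(G,\pi_1\cdots\pi_i)$ are pulled back from $\overline Y$.

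Blow up these ideals on $\mathcal H$. This changes nothing where $w_0\ne0$, since $\pi$ divides $G$ there. It replaces $\overline Y$ by $Y_\Delta$. It is crepant, because the canonical bundles of $\overline Y$ and $Y_\Delta$ are both pulled back from $\mco_{\mbp^1}(-1)$. We obtain a smoothing of $\mcZ_\Delta$ with trivial canonical bundle, which is Calabi--Yau by semicontinuity. It is birational to the torus hypersurface
$$f+zg+\lambda z^{-1}=0.$$
This is a general hypersurface with Newton polytope $\Theta(\Delta^\circ)$. So Theorem \ref{BB} gives (\ref{mirror}).

Next, $\Xi_{X_\Delta}$ is the smooth anticanonical divisor $u_0^2f+u_1^2g=0$ of $P\times\mbp^1$, so it deforms to a general one. The block $Y_{\Delta^\circ}$ is birational to $f^\circ+z=0$, where $f^\circ$ is general with Newton polytope $\Delta$. A general double cover of the $z$-line has the form $z=a(u+u^{-1})+b$. So $\Xi_{Y_{\Delta^\circ}}$ is birational to
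$$f^\circ+b+a(u+u^{-1})=0.$$
Up to rescaling $u$, this is a general hypersurface whose Newton polytope is the bipyramid over $\Delta$. The bipyramid is the polar of $\Delta^\circ\times[-1,1]$.
\end{proof}

For $n=3$, Lee allows the connected components of the centres to be blown up in any order. Near $w_0=0$ the components of $\{G=\pi_i=0\}$ correspond to those of $D\cap\{\pi_i=0\}$. So any order can be imitated in the family above, without changing the birational type of the general fibre. Thus the $6518$ pairs of \cite{Lee} are Batyrev pairs up to deformation and birational maps.

In \S8 of \cite{Lee} it is asserted that $\Xi_{X_\Delta}$, for $P=\mbp^3$, is not homeomorphic to any of Batyrev's threefolds. However, it is a smooth divisor of bidegree $(4,2)$ in $\mbp^3\times\mbp^1$. Its two hyperplane classes satisfy $H^3=2$, $H^2F=4$, $c_2\cdot H=44$ and $c_2\cdot F=24$. This gives $|(6H-11F)^3|=4320$, the invariant computed there. So the discrepancy lies in the table with which that value was compared.

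\section{Are Betti numbers enough?}\label{sec8}

All blocks in this section are smooth. Definition 9.1 of \cite{Lee} requires that $(D_X,D_Y)$ be mirror, which we read as (\ref{mirror}), and that
$$\dim H^{n+a}(X^*,D_X')=\sum_{p-q=a}h^{p,q}(Y)$$
for all $a$, together with the same equalities with $X$ and $Y$ exchanged. We call such a pair a \emph{Betti mirror pair}. Put
$$\sigma=s^2-4,\qquad\tau=t^2-4.$$
An even or odd polynomial vanishes at $t=2$ if and only if $\tau$ divides it. So, by Lemma \ref{LG} with $y=1$, the equalities above are equivalent to
\begin{equation}\label{betti}
tT_X+V_X\equiv h(Y)^\vee,\qquad tT_Y+V_Y\equiv h(X)^\vee\pmod\tau.
\end{equation}
In particular, every Hodge mirror pair is a Betti mirror pair.

\begin{theorem}\label{four}
Let $(X,Y)$ be a Betti mirror pair of dimension $n$. Suppose that $n=3$ or $4$, or that $n=5$ and $T_Y=I_X^\vee$. Then $(X,Y)$ is a Hodge mirror pair, and so $(\Xi_X,\Xi_Y)$ satisfies \textup{(\ref{mirror})}.
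\end{theorem}
\begin{proof}
The polynomials in (\ref{delta}) satisfy $\deg\delta_T\le n-3$ and $\deg\delta_V\le n-2$. By (\ref{kkp}) and (\ref{betti}),
$$\tau\mid t\delta_T+\delta_V,\qquad \sigma\mid-s\delta_T+\delta_V.$$
If $n=3$, both expressions vanish for degree reasons. If $n=5$ and $\delta_T=0$, then $\sigma\tau$ divides $\delta_V$, which has degree at most three. So $\delta_T=\delta_V=0$ in these cases.

If $n=4$, the two expressions are $c\tau$ and $c'\sigma$ for constants $c,c'$. Putting $t=-s$ gives $c=c'$. By (\ref{defect}),
$$h(\Xi_Y)-h(\Xi_X)^\vee=c(\sigma+\tau)=c\,(x^2+x^{-2}+y^2+y^{-2}-4).$$
So the numbers $(h^{1,1},h^{2,1},h^{3,1},h^{2,2})$ of the two diamonds differ by $(c,0,c,-4c)$. Riemann--Roch gives, for every Calabi--Yau fourfold,
$$h^{2,2}=44+4h^{1,1}-2h^{2,1}+4h^{3,1}$$
(see \cite{KLRY}), and this relation is invariant under the mirror reflection. Hence $-4c=8c$. So $c=0$, and $\delta_T=\delta_V=0$.
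\end{proof}

\begin{theorem}\label{counter}
For every $n\ge7$ there is a Betti mirror pair $(\tilde X,Y)$ of smooth blocks of dimension $n$ such that $(\Xi_{\tilde X},\Xi_Y)$ does not satisfy \textup{(\ref{mirror})}. For odd $n$ one can arrange that
$$h^{1,1}(\Xi_{\tilde X})=h^{n-1,1}(\Xi_Y)-4.$$
For even $n$ one can arrange that $T_Y=I_{\tilde X}^\vee$.
\end{theorem}

The conditions on a Betti mirror pair involve $X$ only through
\begin{equation}\label{seen}
h(D_X),\qquad (sI_X+V_X)\bmod\sigma,\qquad (tT_X+V_X)\bmod\tau.
\end{equation}
We will build a Hodge mirror pair $(X,Y)$ of free quotients. Then we change the group action on one side so that (\ref{seen}) is preserved but (\ref{double}) is not.

For an involution $g$, let $h_g$ be the polynomial obtained by replacing dimensions with traces of $g$. If $g$ acts on a fibration over $\mbp^1$, we likewise get a triple $(I_g,T_g,V_g)$. The proof of Proposition \ref{product} is equivariant, so its formula holds for these traces.

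\begin{proof}
\emph{Step 1: a $K3$ surface.}
Take six lines $l_1,\dots,l_6$ in $\mbp^2$, general subject to $l_1,l_2,l_3$ being concurrent. The equations $u_i^2=l_i$ define a cover of $\mbp^2$ which is an intersection of three quadrics in $\mbp^5$. Its only singularities are four nodes over the triple point. Let $S$ be its minimal resolution, and let $\epsilon_i$ change the sign of $u_i$.

The involution $\iota=\epsilon_1\epsilon_2\epsilon_4$ has no fixed point, since neither $l_1,l_2,l_4$ nor $l_3,l_5,l_6$ are concurrent. The fixed locus of $\epsilon_5$ is a curve of genus five. That of $\epsilon_1\epsilon_2\epsilon_3$ consists of the four exceptional curves. These three involutions are non-symplectic, so
$$\theta_2=\iota\epsilon_5,\qquad\theta_3=\iota\epsilon_1\epsilon_2\epsilon_3$$
are symplectic and have eight fixed points each. The Lefschetz formula gives $h_g(S)=\sigma\pm\tau+\chi(S^g)$, where the sign is the action on the $2$-form. Hence
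\begin{equation}\label{k3}
\begin{gathered}
h_1=\sigma+\tau+24,\qquad h_\iota=\sigma-\tau,\qquad h_{\theta_2}=h_{\theta_3}=\sigma+\tau+8,\\
h_{\theta_2\iota}=\sigma-\tau-8,\qquad h_{\theta_3\iota}=\sigma-\tau+8.
\end{gathered}
\end{equation}

\emph{Step 2: free quotients.}
Put $\theta_i=1$ for $i\ge4$. Let $r\ge2$ and $G=(\mbz/2)^r$, with basis $e_1,\dots,e_r$. Let $\varepsilon$ be the character with all $\varepsilon(e_i)=-1$. Let $G$ act on $Z=S^r$ as follows: $e_1$ acts by $(\iota,\theta_2,\dots,\theta_r)$, and $e_i$ for $i\ge2$ acts by $\iota$ on the $i$-th factor only. The action is free, since every nontrivial element acts by $\iota$ on some factor. Let $Z^\circ$ be defined in the same way with $\theta_2$ and $\theta_3$ exchanged. By (\ref{k3}),
$$h_g(Z^\circ)=\varepsilon(g)\,h_g(Z)^\vee.$$

Suppose that $G$ acts on a block $X'$ over $\mbp^1$, and by $\varepsilon$ on the volume form of its fibre. Then $X=(Z\times X')/G$ is a smooth block. Indeed, the product of the volume form of $Z$ with the logarithmic volume form of $X'$ is invariant, and $Z$ has no invariant holomorphic form of positive degree. The triple of $X$ is
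$$\frac1{|G|}\sum_{g\in G}h_g(Z)\cdot(I_g,T_g,V_g)(X').$$
Let $Y'$ be a second such block, with
\begin{equation}\label{equiv}
(I_g,T_g,V_g)(Y')=\varepsilon(g)\,(T_g^\vee,I_g^\vee,V_g^\vee)(X')\qquad(g\in G).
\end{equation}
Then $X$ and $Y=(Z^\circ\times Y')/G$ form a Hodge mirror pair.

Now change the action of $e_1$ on $X'$, and call the new quotient $\tilde X$. Let $G'=\langle e_2,\dots,e_r\rangle$. Suppose that for every $g\in G'$ the old triple of $e_1g$ on $X'$ minus the new one is $\psi(g)\,\mathbf d$, where $\psi$ is a character of $G'$ and $\mathbf d$ is a fixed triple. Then the triple of $X$ minus that of $\tilde X$ is $\frac12\Phi\,\mathbf d$, where
\begin{equation}\label{Phi}
\Phi=(\sigma-\tau)\prod_{i=2}^r\frac{h_{\theta_i}+\psi(e_i)\,h_{\theta_i\iota}}2.
\end{equation}
By (\ref{k3}), the factor for $i=2$ is $\sigma$ if $\psi(e_2)=1$, and the factor for $i=3$ is $\tau$ if $\psi(e_3)=-1$.

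\emph{Step 3: two rational elliptic surfaces.}
Let $R$ and $R^\circ$ be the minimal resolutions of the double covers of $\mbp^1_\xi\times\mbp^1_z$ given by
$$\eta^2=a(z)\xi^4+b(z)\xi^2+c(z)\qquad\text{and}\qquad\eta^2=z(\xi^4+\xi^2+1),$$
where $a,b,c$ are general quadratic polynomials. They are blocks over $\mbp^1_z$. Let $\rho$ change the sign of $\xi$, let $\rho'$ change the sign of $\eta$, and put $\theta=\rho\rho'$. The triple of an element $g$ is $(s,\epsilon t,\nu)$, with the following values.
$$\begin{array}{c|cccc}
g&1&\rho&\rho'&\theta\\ \hline
\epsilon&1&-1&-1&1\\
\nu\text{ on }R&8&0&-8&0\\
\nu\text{ on }R^\circ&8&0&8&0
\end{array}$$
On $R$ we have $\nu=\chi(R^g)-4$, and the fixed loci of $\rho,\rho',\theta$ are two rational curves, a curve of genus three, and four points. On $R^\circ$, the two rulings and the eight exceptional curves span $H^2$. The involution $\rho'$ preserves each exceptional curve, while $\rho$ and $\theta$ permute them freely.

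\emph{Step 4: $n=2r+2$ with $r\ge3$.}
Take $X'=R$ and $Y'=R^\circ$. On both, let $e_3$ act by $\rho'$ and all other $e_i$ by $\rho$. The table gives (\ref{equiv}). For the new action on $X'$, let $e_1$ act by $\rho'$.

The difference $\nu(\rho g)-\nu(\rho'g)$ is $8$ for $g=1,\rho$, and $-8$ for $g=\rho',\theta$. So $\mathbf d=(0,0,8)$, and $\psi(e_i)=-1$ only for $i=3$. Hence $I$ and $T$ do not change, and
$$V_X-V_{\tilde X}=4(\sigma-\tau)\,\sigma\tau\,(\sigma+12)^{r-3}.$$
So (\ref{seen}) is preserved, while $h(\Xi_{\tilde X})\ne h(\Xi_X)=h(\Xi_Y)^\vee$.

\emph{Step 5: $n=2r+3$ with $r\ge2$.}
Let $U$ and $U^\circ$ be the minimal resolutions of double covers of $\mbp^1_z\times\mbp^1_w$ branched along curves of bidegree $(2,2)$. For $U$ take two lines from each ruling, and for $U^\circ$ take a smooth curve. Let $\kappa$ be the covering involution. Over $\mbp^1_z$ the general fibre is rational, and the triple of $\kappa^j$ is $(s,0,\mu)$. Here $\mu=4$ on $U$, where $\kappa$ acts trivially on cohomology, and $\mu=4(-1)^j$ on $U^\circ$.

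Form $X'=U\star R$ and $Y'=U^\circ\star R$ over $\mbp^1_z$, and regard them as fibrations over $\mbp^1_w$. The fibre is $\Xi_R$, and it is anticanonical by adjunction. By Proposition \ref{product}, the trace of $(\kappa^j,g)$ on either threefold is
$$s(s^2+\nu)+\mu(s+\epsilon t).$$
In particular, both threefolds are blocks with $h^2=15$. The pullbacks of $H^2$ from the two surfaces have dimensions $6$ and $10$. The first restricts on $\Xi_R$ to the multiples of the elliptic fibre class, and the second restricts injectively. So the two pullbacks meet in a line and span $H^2$. It follows that the invariant part of $H^*(\Xi_R)$ is $H^*(R)$. Applying Proposition \ref{product} to $\Xi_R$ as well, we find that the triple of $(\kappa^j,g)$ is
\begin{equation}\label{three}
\big(s^2+\nu,\ (-1)^j(\epsilon t^2+\nu),\ \mu(s+\epsilon t)\big).
\end{equation}

On both threefolds, let $e_1$ act by $(\kappa,1)$ and all other $e_i$ by $(\kappa,\theta)$. For these actions $\epsilon=1$ and $\varepsilon=(-1)^j$, so (\ref{three}) gives (\ref{equiv}). For the new action on $X'$, let $e_1$ act by $(1,\rho)$.

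An element $g\in G'$ acts either trivially or by $(\kappa,\theta)$. In the first case the old and new actions of $e_1g$ are $(\kappa,1)$ and $(1,\rho)$, with triples
$$(s^2+8,\ -t^2-8,\ 4s+4t)\qquad\text{and}\qquad(s^2,\ -t^2,\ 4s-4t).$$
In the second case they are $(1,\theta)$ and $(\kappa,\rho')$, with triples
$$(s^2,\ t^2,\ 4s+4t)\qquad\text{and}\qquad(s^2-8,\ t^2+8,\ 4s-4t).$$
So $\psi=1$ and $\mathbf d=(8,-8,8t)$, and the triples of $X$ and $\tilde X$ differ by $4\Phi\cdot(1,-1,t)$. Thus $h(D)$ and $tT+V$ do not change, and $sI+V$ changes by $4(s+t)\Phi$. This is divisible by $\sigma$, so (\ref{seen}) is preserved. On the other hand,
$$h(\Xi_Y)^\vee-h(\Xi_{\tilde X})=4(s+t)\Phi.$$
By (\ref{Phi}), the right side has degree $n-2$, and the coefficient of $s^{n-2}$ is $4$. Comparing coefficients of $x^{2-n}$ gives $h^{n-1,1}(\Xi_Y)-h^{1,1}(\Xi_{\tilde X})=4$.
\end{proof}

Two dimensions remain between Theorems \ref{four} and \ref{counter}.

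\begin{question}
Is there a Betti mirror pair $(X,Y)$ of dimension five or six for which $(\Xi_X,\Xi_Y)$ does not satisfy \textup{(\ref{mirror})}?
\end{question}

\end{document}
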